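# Reconstruction of the hidden tessellation of Brown–Resnick fields and of maxima of fractional Brownian fields under fixed-domain asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A max-stable field is the upper envelope of unobserved random functions, called storms. The partition of space that they induce is the latent variable which makes the likelihood intractable. We determine how accurately this partition can be recovered from one realization observed at $N$ scattered sites of a fixed domain, in every dimension $d\ge2$ and for every Hurst parameter $H\in(0,1)$. For Brown–Resnick fields, an explicit estimator recovers the connected components of the cells with risk $N^{-H/d}$, up to a logarithmic factor. For the maximum of two independent and identically distributed fractional Brownian fields, the maximizer itself is identified, up to one global exchange, at every point farther than $N^{-1/d}(\log N)^A$ from the interface. These rates are optimal up to logarithms, even among procedures that observe each storm separately. Neither the fractional Brownian parameters nor the margins need to be known. We also prove that the grouping of Brown–Resnick components into storms is not a function of the field, and that the local time of the interface can be estimated consistently.

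*AMS (2020):* 60G70, 62M40, 60G22, 60D05, 62C20.

## 1. Introduction

Let $Z=\max_iX_i$ be the pointwise maximum of a family of rough Gaussian fields, observed once at finitely many sites of the cube $\mathbf C=[-1/2,1/2]^d$. We consider the regime in which the sites become dense. Our two examples are the maximum of two fractional Brownian fields and the Brown–Resnick field [12]. The regions on which the different storms $X_i$ attain the maximum form a random tessellation, studied by Dombry and Kabluchko [9]. We denote its interface by $\Gamma$.

Chenavier and Robert [5] showed that $\Gamma$ leaves a trace in the data. For two fields, $d=2$ and $H<1/2$, the normalized sum of squared increments along Poisson–Delaunay edges converges to a multiple of the local time carried by $\Gamma$. In [6] they proved that such local times also govern the errors of composite likelihood estimators for Brown–Resnick fields, and identified them as an obstacle to inference from one realization. Related one-dimensional results are in [16, 17]. These theorems extract one number from the interface. We ask whether the tessellation itself can be recovered.

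We prove that it can, up to an unavoidable ambiguity. Suppose that every point lies within distance $h$ of a site. An observer of all the individual storms could interpolate them with an error of order $h^H$. We show that the maximum alone determines the connected components of the cells with the same accuracy, up to a logarithmic factor. For two fields, it also determines which components belong to the same field. This last assertion fails for Brownian motion on the line, and we show that it fails for Brown–Resnick fields.

The statistical motivation is that a max-stable density is a sum over all partitions of the sites [8]. It reduces to one term when the partition is known from occurrence times [18]. Otherwise the partition is imputed by Monte Carlo methods [10, 19]. To our knowledge, no earlier result shows that it can be learned from the maxima of a rough field. Classical boundary estimation [13] does not apply, since $Z$ is continuous across $\Gamma$, has the same local law on both sides, and $\Gamma$ is fractal.

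Compared with [5, 6], we pass from the local time to the tessellation, allow all $H\in(0,1)$, all $d\ge2$ and arbitrary designs, and prove lower bounds for the risk. As consequences, the local time of [6] becomes estimable, and Gaussian limit theorems hold on single-storm regions selected from the data.

The proof starts from the transition effect found in [5]. We replace squares by Hermite polynomials of high degree, which suppress long memory as in [3]. A limit theorem on a fixed region would not suffice, since one undetected gap in $\Gamma$ can merge two cells. We therefore integrate the statistic exactly over the relative level of two storms, and use local nondeterminism [15] to make these levels conditionally independent in separated boxes. To identify the maximizer, we count separating nodal domains along Kronrod's tree [14] and then synchronize the local decisions. Synchronization on grids is studied in [1]; an elementary majority rule is enough here.

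Section 2 introduces the models. Section 3 defines the estimator and states the results, and Section 4 proves the main ones. Section 5 concludes. The Supplementary material contains three technical lemmas and the proofs of Proposition 5 and Corollary 6.

## 2. Preliminaries

Throughout, $d\ge2$ and $H\in(0,1)$. Distances refer to the supremum norm $|\cdot|$, while $\|\cdot\|$ is the Euclidean norm. We write $B(x,s)=\{y\in\mathbf C:|y-x|\le s\}$, and $\lambda$ for Lebesgue measure in any dimension.

### 2.1 Maxima of Gaussian fields and their tessellation

Let $W$ be a continuous centered Gaussian field on $\mathbb R^d$ with stationary increments, vanishing at a point $o$. Its variogram $v(x)=\mathbb E(W(y+x)-W(y))^2$ is assumed to satisfy the following conditions.

- **(V1)** $v$ is $C^\infty$ away from $0$, and $|\nabla^jv(x)|\le C|x|^{2H-j}$ for $j=0,1,2$ and $0<|x|\le3$.
- **(V2)** $v(x)=\int|e^{i\omega\cdot x}-1|^2\mu(d\omega)$, where $\mu(d\omega)\ge c(1+|\omega|)^{-d-2H}d\omega$.

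In particular, $v(x)\asymp|x|^{2H}$ for $|x|\le1$. The main example is the fractional Brownian field, $v(x)=\sigma^2\|x\|^{2H}$. Its geometrically anisotropic versions and the Matérn model with smoothness $H$ are also covered.

Let $W_1,W_2,\dots$ be independent copies of $W$. We study $Z=\max_iX_i$ in two models.

- **Two-field model.** Here $o=0$ and $X_i=W_i$ for $i=1,2$, as in [5].
- **Brown–Resnick model.** Here $X_i=\zeta_i+W_i-v(\cdot-o)/2$ for $i\ge1$, where $\zeta_1>\zeta_2>\cdots$ are the points of an independent Poisson process with intensity $e^{-u}du$. The law of the collection $\{X_i\}$ does not depend on $o$ [12], and we take $o=(2,0,\dots,0)$.

The *lead* of storm $i$ and the *interface* are
$$
D_i=X_i-\max_{j\ne i}X_j,\qquad \Gamma=\bigcup_i\{x\in\mathbf C:D_i(x)=0\}.
$$
If $D_i(x)>0$ and $a<D_i(x)$, let $F^a(x)$ be the connected component of $x$ in $\mathbf C\cap\{D_i>a\}$. We call $F(x)=F^0(x)$ the *footprint* of $x$. It is the component of $x$ in $\mathbf C\setminus\Gamma$. In the two-field model, the *label* of $x$ is $\chi(x)=\operatorname{sign}(W_1(x)-W_2(x))$.

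Footprint estimators are assessed by the mean Jaccard distance, and label estimators by the misclassified volume:
$$
\mathcal R(\hat F)=\int_{\mathbf C}\frac{\lambda(F(x)\,\triangle\,\hat F(x))}{\lambda(F(x)\cup\hat F(x))}\,dx,
\qquad
\mathcal R(\hat\chi)=\min_{\iota=\pm1}\lambda\{\hat\chi\ne\iota\chi\}.
$$

### 2.2 Sampling design and conventions

We observe $Z$ on a finite deterministic set of sites in $\mathbf C$ such that each point of $\mathbf C$ is within distance $h$ of a site. Independent random designs are handled by conditioning. For a Poisson design of intensity $N$, one may take $h=C(\log N/N)^{1/d}$, outside an event of probability $O(1/N)$.

We assume that $h$ is small and set
$$L=\log(1/h).$$
Constants $c,C$ do not depend on $h$ or on the design. A quantity is *polylogarithmic* if it is bounded by a fixed power of $L$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(h^p)$ for every $p$, uniformly in the design. All such bounds below are also uniform in the boxes and indices involved, so we may intersect polynomially many of these events.

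We use Dudley's entropy bound and Gaussian concentration [2]. We also use the tail bound $\mathbb P(|\Theta|>u\|\Theta\|_2)\le C_n\exp(-c_nu^{2/n})$ for a polynomial $\Theta$ of degree $n$ in Gaussian variables [11, Chapter 6]. It gives
$$
|\Theta|\le L^n\|\Theta\|_2\quad\text{w.o.p.}\tag{2.1}
$$

### 2.3 Independent local levels

Let $Q_1,\dots,Q_n$ be cubes of side at most $s\le1$ whose centers are at mutual distance at least $2s$. At most one center is at distance less than $s$ from $o$, and we discard the corresponding cube. By Lemma A.1, on an enlarged probability space,
$$
X_i=\tilde X_i+\alpha\,\xi_{i,Q_j}\quad\text{on }Q_j,\qquad \alpha=cs^H.\tag{2.2}
$$
The variables $\xi_{i,Q_j}$ are independent standard Gaussians, independent of $\mathcal G=\sigma(\tilde X_i,\ i\ge1)$. We call (2.2) the *level decomposition at scale $s$*. The increments of the storms within each cube are $\mathcal G$-measurable.

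## 3. Main results

We first construct an estimator of the interface. Fix an even integer $q$ with $(q-1)(2-2H)>d$, and let $P_q$ be the monic Hermite polynomial of degree $q$. Choose powers of two $\varepsilon,m,\Lambda$, with $m$ and $\Lambda$ polylogarithmic, such that
$$
8h\le\varepsilon<16h,\qquad m^{1-H}\ge L^{q+3},\qquad \Lambda^H\ge L^3.\tag{3.1}
$$
Divide $\mathbf C$ into closed *tiles* of side $\varepsilon$, grouped into closed *boxes* of side $r=m\varepsilon$. In each tile $e$, choose two sites $x_e,y_e$ with $|x_e-y_e|\ge\varepsilon/2$. For a function $f$ and a box $Q$, set
$$
\sigma_e=v(y_e-x_e)^{1/2},\qquad U_e(f)=\frac{f(y_e)-f(x_e)}{\sigma_e},\qquad T_Q(f)=\sum_{e\subset Q}P_q(U_e(f)).
$$
The box $Q$ is *flagged* if $|T_Q(Z)|>\tau$, where $\tau=m^{d/2}L^{q+1}$. Finally, put
$$
n_0=(2\Lambda)^d(mL^2+1),\qquad \rho=10dn_0r,\qquad t=4L\rho^H.
$$
Then $n_0$, $\rho/h$ and $t/h^H$ are polylogarithmic.

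Let $\hat\Gamma$ be the set of points of $\mathbf C$ at distance at most $\rho$ from a flagged box. Let $\hat F(x)$ be the component of $x$ in $\mathbf C\setminus\hat\Gamma$, with $\hat F(x)=\varnothing$ if $x\in\hat\Gamma$.

**Proposition 1 (Detection of the interface).** *In both models, the following holds w.o.p. Every flagged box meets $\Gamma$. In every rectangle made of unflagged boxes, at most $n_0$ boxes meet $\Gamma$.*

This leads to the two reconstruction theorems. From now on, $A$ denotes a sufficiently large constant.

**Theorem 2 (Reconstruction of the footprints).**

*(i) In both models, the following holds w.o.p. Each point of $\hat\Gamma$ is within distance $2\rho$ of $\Gamma$. For every $i$, the set $\{D_i>t\}$ avoids $\hat\Gamma$, and every connected subset of $\mathbf C\setminus\hat\Gamma$ that meets $\{D_i>t\}$ lies in $\{D_i>-t\}$. In particular,*
$$
F^{t}(x)\subset\hat F(x)\subset F^{-t}(x)\qquad\text{whenever }\max_iD_i(x)>t.
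$$

*(ii) In the Brown–Resnick model, $\mathbb E\,\mathcal R(\hat F)\le h^HL^A$.*

**Theorem 3 (Identification of the maximizer).** *In the two-field model, there is an explicit estimator $\hat\chi:\mathbf C\to\{-1,1\}$, computed from $\hat\Gamma$, with the following property. W.o.p., for one sign $\iota$,*
$$
\hat\chi(x)=\iota\,\chi(x)\qquad\text{for all }x\in\mathbf C\text{ with }\operatorname{dist}(x,\Gamma)>hL^A .
$$
*Moreover, $\mathbb E\,\mathcal R(\hat\chi)\le h^HL^A$.*

For a regular or Poisson design of size $N$, both risks are at most $N^{-H/d}$ times a power of $\log N$. The exponent is optimal, and Theorem 3 has no analogue for Brown–Resnick fields.

**Theorem 4 (Limits of reconstruction).**

*(i) Consider any $N$ sites, and any estimators which may use the values of all the $X_i$ at these sites. Then $\mathbb E\,\mathcal R(\hat F)\ge cN^{-H/d}$ in the Brown–Resnick model, and $\mathbb E\,\mathcal R(\hat\chi)\ge cN^{-H/d}$ in the two-field model.*

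*(ii) In the Brown–Resnick model, let $x_1\ne x_2$ be interior points of $\mathbf C$. The indicator that one storm attains the maximum at both points is not almost surely equal to a measurable function of $(Z(x))_{x\in\mathbf C}$.*

With a single realization, one cannot assume that the parameters or the margins are known.

**Proposition 5 (Unknown parameters and margins).** *Let $v(x)=\sigma^2\|x\|^{2H}$, where $\sigma$ is unknown and $H$ is only known to lie in a given compact subinterval of $(0,1)$. Suppose that we observe $G(x,Z(x))$ at the sites. The unknown function $G$ is $C^2$, has bounded first and second derivatives, and satisfies $\inf\partial_zG>0$. Then the flags can be computed from the data in such a way that Proposition 1 and Theorems 2 and 3 remain valid.*

*If $G$ is merely $C^2$ with $\partial_zG>0$, the w.o.p. assertions hold with probability tending to one, and both losses are $O_{\mathbb P}(h^HL^A)$.*

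The second case includes generalized extreme value margins with unknown $C^2$ parameter surfaces.

**Corollary 6 (Consequences for inference).** *Consider the Brown–Resnick model.*

*(i) For every deterministic compact connected set $R\subset\mathbf C$, the events $\{R\cap\Gamma=\varnothing\}$ and $\{R\cap\hat\Gamma=\varnothing\}$ differ by an event of probability at most $h^HL^A$.*

*(ii) Fix a cube $R\subset\mathbf C$. Let $\Theta_h(f)$ be a constant plus a quadratic form in the increments of $f$ between sites of $R$. Suppose that $\Theta_h(W)$ is centered, has variance one, and converges in law to $\mathcal N(0,1)$. Then, conditionally on $\{R\cap\hat\Gamma=\varnothing\}$, $\Theta_h(Z)$ also converges in law to $\mathcal N(0,1)$.*

*(iii) Let $v(x)=\sigma^2\|x\|^{2H}$, let $\kappa$ be the expected range of $W_1-W_2$ on $[-1,1]^d$, and let $\delta=h^{1/2}$. Then*
$$
\frac{\lambda\{x\in\mathbf C:\operatorname{dist}(x,\hat\Gamma)\le\delta\}}{\kappa\,\delta^H}\longrightarrow\mathcal L:=\lim_{u\downarrow0}\frac{\lambda\{x\in\mathbf C:\max_iD_i(x)\le u\}}{2u},
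$$
*both limits being in probability. The convergence persists when $\sigma$ and $H$ are estimated as in Section B.*

The variable $\mathcal L$ is the aggregated local time in the limit theorems of [6]. Applying (i) to a fine grid of cubes shows that $\hat\Gamma\to\Gamma$ in probability for the Hausdorff distance. In particular, $\Gamma$ is a measurable function of $Z$.

The role of the dimension can be seen as follows. A box crossed by the interface typically contains about $m^{d-H}$ transition pairs, while the noise in $T_Q$ has order $m^{d/2}$. When $d\ge2$, the first quantity dominates for every $H<1$. Moreover, a few undetected boxes cannot disconnect a large ball. On the line, Theorem 3 fails for $H=1/2$, because the signs of the excursions of $W_1-W_2$ are independent of $W_1+W_2$ and $|W_1-W_2|$, and hence of $Z$.

## 4. Proofs

In Sections 4.1 and 4.2, for the Brown–Resnick model, we condition on $(\zeta_i)$ and retain only the first $k=\lceil1/h\rceil$ storms. Lemma A.2 justifies this truncation, and our bounds are uniform in $(\zeta_i)$. In the two-field model, $k=2$. The same lemma shows that w.o.p., for all $i\le k$ and $x,y\in\mathbf C$,
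$$
|X_i(x)-X_i(y)|\le L\min\big\{(|x-y|\vee h)^H,\ |x-y|^{H/2}\big\}.\tag{4.1}
$$
The leads $D_i$ then satisfy this bound with $2L$ in place of $L$.

### 4.1 Proof of Proposition 1

**Step 1: boxes covered by one storm.** Let $\gamma_{ee'}=\mathbb E[U_e(W)U_{e'}(W)]$. We have $\sigma_e\asymp\varepsilon^H$, and the covariance of two increments is a second difference of $v/2$. Hence (V1) gives
$$
|\gamma_{ee'}|\le C(1+|x_e-x_{e'}|/\varepsilon)^{2H-2}.
$$
By the choice of $q$, for each tile $e\subset Q$,
$$
\sum_{e'\subset Q}|\gamma_{ee'}|^{q-1}\le C,\qquad\sum_{e'\subset Q}|\gamma_{ee'}|\le Cm^{d-2+2H}.\tag{4.2}
$$
Thus $\mathbb E\,T_Q(W)^2=q!\sum_{e,e'}\gamma_{ee'}^q\le Cm^d$.

The drift of $X_i$ is Lipschitz on $\mathbf C$, so $U_e(X_i)=U_e(W_i)+O(h^{1-H})$. Also $|U_e(X_i)|\le CL$ by (4.1). The drift therefore changes $T_Q$ by $o(1)$, and (2.1) gives
$$
|T_Q(X_i)|\le\tau/2\quad\text{for all }Q\text{ and }i,\quad\text{w.o.p.}\tag{4.3}
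$$
If $Q$ avoids $\Gamma$, then $Z$ coincides on $Q$ with one storm, and $Q$ is not flagged.

**Step 2: integration over the relative level.** Fix a box $Q$ with center $z$ and indices $i<j$. Put
$$
f=X_i-X_i(z),\qquad g=X_j-X_j(z),\qquad w=2Lr^H,
$$
and
$$
A_{ij}=\{a\in[-w,w]:|T_Q((f+a)\vee g)|\ge2\tau\}.
$$
Call $Q$ *regular* if $|X_i-X_i(z)|\le w/2$ on $Q$ for all $i$, and $\lambda(A_{ij})\ge2w/m$ for all $i<j$. Regularity depends only on the increments within $Q$. We claim that w.o.p. all boxes are regular. The first condition follows from (4.1).

For the second, write $u_e=U_e(f)$ and $u'_e=U_e(g)$. Let $\beta_e$ be the average of $f-g$ at $x_e$ and $y_e$. As $a$ increases, $U_e((f+a)\vee g)$ is first equal to $u'_e$, then affine in $a$, and finally equal to $u_e$. The affine part occupies a subinterval of $[-w,w]$ with midpoint $-\beta_e$ and length $\sigma_e|u_e-u'_e|$. Consequently,
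$$
\begin{aligned}
\int_{-w}^wT_Q((f+a)\vee g)\,da={}&w\{T_Q(f)+T_Q(g)\}+\sum_{e\subset Q}\beta_e\{P_q(u_e)-P_q(u'_e)\}\\
&+\sum_{e\subset Q}\sigma_e\Phi(u_e,u'_e),
\end{aligned}\tag{4.4}
$$
where
$$
\Phi(u,u')=|u-u'|\left\{\int_0^1P_q(u'+p(u-u'))\,dp-\frac{P_q(u)+P_q(u')}2\right\}.
$$

We compute the mean of $\Phi$ for independent standard Gaussians $u=(S+Y)/\sqrt2$ and $u'=(S-Y)/\sqrt2$. We use the identities
$$
\mathbb E P_q\Big(\frac{S+y}{\sqrt2}\Big)=2^{-q/2}P_q(y),\qquad P_{q+1}'=(q+1)P_q,\qquad P_q(0)=-(q-1)P_{q-2}(0).
$$
Integration by parts gives $\mathbb EP_{q+1}(|Y|)=\sqrt{2/\pi}\,P_q(0)$ and $\mathbb E[|Y|P_q(Y)]=\sqrt{2/\pi}\,P_{q-2}(0)$. Hence
$$
b_q:=\mathbb E\Phi(u,u')=2^{(1-q)/2}\,\mathbb E\left[\frac{P_{q+1}(|Y|)}{q+1}-|Y|P_q(Y)\right]
=-\frac{2^{2-q/2}q}{\sqrt\pi\,(q+1)}P_{q-2}(0).
$$
This is nonzero because $q$ is even.

We now compare the three terms of (4.4) with $\varepsilon^Hm^d$. As in Step 1, the drift contributes $o(\varepsilon^H)$, so we may take $f$ and $g$ centered. By (3.1) and $d\ge2$,
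$$m^{H-d/2}\le m^{H-1}\le L^{-q-3}.$$
By (4.3), the first term is at most $w\tau\le2\varepsilon^Hm^d/L$ in absolute value.

For the second term, the Wick product formula reads
$$
\beta_eP_q(u_e)=\;:\!\beta_eu_e^q\!:+\,q\,\mathbb E[\beta_eu_e]\,P_{q-1}(u_e).
$$
Since $\|\beta_e\|_2\le Cr^H$, it follows that
$$
\big|\mathbb E[\beta_eP_q(u_e)\,\beta_{e'}P_q(u_{e'})]\big|\le Cr^{2H}|\gamma_{ee'}|^{q-1}.
$$
The same bound holds with $u'$ in place of $u$. By (4.2) and (2.1), the second term is w.o.p. $O(r^Hm^{d/2}L^{q+1})=o(\varepsilon^Hm^d)$.

In the third term, truncate the arguments of $\Phi$ at $\pm L$. W.o.p. this changes nothing, and it changes $\mathbb E\Phi$ by $o(1)$. The truncated sum is a Lipschitz function of $(u_e,u'_e)_e$, with constant $C\varepsilon^HL^qm^{d/2}$. By (4.2), the covariance matrix of this vector has operator norm at most $Cm^{d-2+2H}$. By Gaussian concentration, the deviation of the sum from its mean is w.o.p. $O(\varepsilon^HL^{q+1}m^{d-1+H})=o(\varepsilon^Hm^d)$.

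Thus w.o.p. the integral (4.4) equals $(b_q+o(1))\sum_e\sigma_e$. Its integrand is bounded by $Cm^dL^q$, so
$$
c\,\varepsilon^Hm^d\le4w\tau+Cm^dL^q\lambda(A_{ij}).
$$
It follows that $\lambda(A_{ij})\ge c\,\varepsilon^HL^{-q}$. Since $2w/m\le4\varepsilon^HL^{-q-2}$, the claim is proved.

**Step 3: comparison of crossing and detection probabilities.** Split the boxes into $(2\Lambda)^d$ classes according to their centers modulo $2\Lambda r$. Fix a class and apply the level decomposition at scale $\Lambda r$, discarding at most one box. By (3.1), $w/\alpha\le CL^{-2}$. Define
$$
\mathsf M_Q=\{Q\cap\Gamma\ne\varnothing,\ \max_i|\xi_{i,Q}|\le L\},\qquad\mathsf D_Q=\{|T_Q(Z)|\ge2\tau\}.
$$
Given $\mathcal G$, these pairs of events are independent over the boxes of the class. Regularity is $\mathcal G$-measurable. We show that, for regular $Q$,
$$
\mathbb P(\mathsf M_Q\mid\mathcal G)\le2m\,\mathbb P(\mathsf D_Q\mid\mathcal G).\tag{4.5}
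$$

Given $\mathcal G$, the values $y_i=X_i(z)$ at the center of $Q$ are independent Gaussians with variance $\alpha^2$. For $i<j$, set
$$
\begin{aligned}
E_{ij}&=\{|y_i-y_j|\le w,\ \ y_j\ge y_l\text{ for }l\ne i,j,\ \ |\xi_{i,Q}|\vee|\xi_{j,Q}|\le L\},\\
E'_{ij}&=\{y_i-y_j\in A_{ij},\ \ y_j\ge y_l+3w\text{ for }l\ne i,j\}.
\end{aligned}
$$
If $Q$ meets $\Gamma$, the two largest $y_i$ differ by at most $w$. Hence $\mathsf M_Q\subset\bigcup E_{ij}$. On $E'_{ij}$, the values $y_i,y_j$ are strictly larger than all the others, and $Z=X_i\vee X_j$ on $Q$. The events $E'_{ij}$ are therefore disjoint and contained in $\mathsf D_Q$.

Use the coordinates $a=y_i-y_j$, $y_j$ and $(y_l)_{l\ne i,j}$. Starting from a point of $E_{ij}$, replace $a$ by any $a'\in A_{ij}$ and $y_j$ by $y_j+3w$. The new point lies in $E'_{ij}$. Only $\xi_{i,Q}$ and $\xi_{j,Q}$ have moved, each by at most $5w/\alpha$. The Gaussian density is thus multiplied by at least $e^{-C/L}\ge1/2$. Integrating in $a$, averaging over $a'$, and integrating in the remaining coordinates gives
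$$
\mathbb P(E_{ij}\mid\mathcal G)\le\frac{4w}{\lambda(A_{ij})}\,\mathbb P(E'_{ij}\mid\mathcal G)\le2m\,\mathbb P(E'_{ij}\mid\mathcal G).
$$
Summing over $i<j$ proves (4.5).

**Step 4: conclusion.** Fix a rectangle made of boxes, and consider its regular boxes in the given class. Let $M$ be the number of them for which $\mathsf M_Q$ occurs. By conditional independence and (4.5),
$$
\mathbb E\Big[\big(1+\tfrac1{2m}\big)^M\mathbf 1_{\{\text{no }\mathsf D_Q\text{ occurs}\}}\Bigm|\mathcal G\Big]\le\prod_Q\Big(1-\mathbb P(\mathsf D_Q\mid\mathcal G)+\frac{\mathbb P(\mathsf M_Q\mid\mathcal G)}{2m}\Big)\le1 .
$$
The probability that $M\ge mL^2$ while no box of the rectangle is flagged is therefore at most $e^{-L^2/3}$. W.o.p. all boxes are regular and all $|\xi_{i,Q}|$ are at most $L$. Adding the discarded box, and taking a union bound over classes and rectangles, completes the proof. ∎

### 4.2 Proof of Theorem 2

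**(i) The inclusions.** Assume (4.1) and the conclusions of Proposition 1. A point of $\hat\Gamma$ is within distance $\rho+r\le2\rho$ of $\Gamma$, where all leads are nonpositive. Thus $D_i\le2L(2\rho)^H\le t$ on $\hat\Gamma$.

Let $y\notin\hat\Gamma$. The boxes meeting $B(y,\rho)$ form a rectangle and are unflagged. Hence $\Gamma\cap B(y,\rho)$ is covered by at most $n_0$ boxes.

Choose two independent uniform points in $B(y,\rho)$. Join them by the *staircase path*, which changes the coordinates one after another. The sides of $B(y,\rho)$ have length at least $\rho$, so each of the $d$ segments meets a given box with probability at most $(r/\rho)^{d-1}\le r/\rho$. The path therefore avoids $\Gamma$ with probability at least $1-dn_0r/\rho=9/10$. In that case the same storm leads at both ends.

Let $p_i(y)$ be the fraction of $B(y,\rho)$ on which $D_i>0$. We have shown that $\sum_ip_i(y)^2\ge9/10$. Hence there is a unique index $i(y)$ with $p_{i(y)}(y)\ge9/10$. The functions $p_i$ are continuous, so $i(\cdot)$ is constant on every connected subset of $\mathbf C\setminus\hat\Gamma$.

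If $D_i(x)>t$, then $D_i>0$ on $B(x,\rho)$, so $i(x)=i$. If $i(y)=i$, then $D_i$ is positive somewhere in $B(y,\rho)$, so $D_i(y)>-t$. This proves (i).

**(ii) The risk.** Fix $x\in\mathbf C$. For $f\in C(\mathbf C)$, let $V_f(a)$ be the volume of the component of $x$ in $\{f>a\}$, with $V_f(a)=0$ if $f(x)\le a$. Define
$$
\varphi(f)=\mathbf 1_{\{0<f(x)\le2t\}}+2\log\frac{h^d+V_f(-t)}{h^d+V_f(t)}.
$$
The function $V_f$ is nonincreasing, with limits $1$ and $0$. Therefore
$$
\int_{\mathbb R}\varphi(f+a)\,da=2t+4t\log(1+h^{-d})\le CtL .
$$

Almost surely, one index $i$ has $D_i(x)>0$. On the event of part (i), the Jaccard distance at $x$ is at most $\varphi(D_i)$. This is clear if $D_i(x)\le2t$. Otherwise $F^t(x)\supset B(x,\rho)$, so $V=V_{D_i}$ satisfies $V(t)\ge h^d$, and the distance is at most
$$
\frac{V(-t)-V(t)}{V(-t)}\le2\,\frac{V(-t)-V(t)}{h^d+V(-t)}\le\varphi(D_i).
$$
Apply Lemma A.3 with the level decomposition at scale one on $\mathbf C$. The expected distance is at most $CtL^2+O(h)$, uniformly in $x$. Integration in $x$ completes the proof. ∎

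### 4.3 Proof of Theorem 3

Write $D=W_1-W_2$. The *nodal domains* of a continuous function $f$ on a closed rectangle $R$ are the components of $R\cap\{f\ne0\}$. Given $x,y\in R$, we say that a set *blocks* if it meets every compact connected subset of $R$ containing $x$ and $y$.

We need two lemmas. The first reads the relative sign of two points from the zero set. The second shows that large nodal domains cannot be too thin to be seen.

**Lemma 7 (Parity).** *Let $f$ be continuous on $R$, and let $x,y\in R$. For all but countably many $a$, the following holds. If the number $\nu$ of blocking nodal domains of $f-a$ is finite, then $(f(x)-a)(f(y)-a)$ has sign $(-1)^{\nu-1}$.*

*Proof.* Collapse each connected component of each level set of $f$ to a point. This gives a factorization $f=\ell\circ\pi$ through the quotient space $\mathcal T$. By Kronrod's theorem ([14]; see also the monotone–light factorization in [20]), $\mathcal T$ is a dendrite. In particular, two points of $\mathcal T$ are joined by a unique arc, which lies in every connected set containing them. Preimages of connected sets under $\pi$ are connected, and $\ell$ is not constant on any nondegenerate arc.

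Let $I$ be the arc, possibly a single point, from $\pi(x)$ to $\pi(y)$. The nodal domains of $f-a$ are the preimages of the components of $\{\ell\ne a\}$. Such a domain blocks exactly when its image meets $I$. Indeed, $\pi^{-1}(I)$ is compact and connected, and the image of any connected set containing $x$ and $y$ contains $I$. It follows that $\nu$ is the number of components of $I\cap\{\ell\ne a\}$.

Exclude $f(x)$, $f(y)$ and the countably many strict local extreme values of $\ell|_I$. If $\nu$ is finite, then $\ell-a$ has exactly $\nu-1$ zeros on $I$ and changes sign at each of them. ∎

**Lemma 8 (Large nodal domains are high).** *Fix a closed rectangle $R\subset\mathbf C$ and $S\in[h,1]$. W.o.p., every nodal domain of $D$ in $R$ of diameter at least $S$ contains a point where $|D|>S^HL^{-d-2}$.*

*Proof.* By symmetry, it suffices to treat positive domains. Fix $z\in R$ and $\eta>0$. Let $J=\lceil L\rceil$ and $s=S/(6J+6)$. For $1\le j\le J+1$, let $\Sigma_j$ be the Euclidean sphere of center $z$ and radius $2js$. Choose a smooth $\psi_j\ge0$, equal to one on $\Sigma_j$ and supported in the open shell of half-width $s$ around it, with derivatives of order $l$ bounded by $Cs^{-l}$.

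Keep $J$ of these functions which vanish at $o$. Lemma A.1 gives
$$
D=\tilde D+\alpha\sum_j\xi_j\psi_j,\qquad\alpha=cs^HJ^{-(d-1)/2}\ge cS^HL^{-d}.
$$

Consider the event that a path in $R\cap\{D>0\}$ joins $z$ to $\Sigma_j$. The path can be stopped when it first hits $\Sigma_j$. The event therefore depends only on $\tilde D$ and $(\xi_l)_{l\le j}$, and it is increasing in $\xi_j$. Let $\theta_j\in[-\infty,\infty]$ be its threshold in $\xi_j$. This is a function of $\tilde D$ and $(\xi_l)_{l<j}$.

Suppose that $z$ lies in a positive domain of diameter at least $S$ on which $D\le\eta$. This domain reaches every $\Sigma_j$, so $\xi_j\ge\theta_j$. If $\xi_j>\theta_j+\eta/\alpha$, some path from $z$ to $\Sigma_j$ remains positive after $\xi_j$ is lowered by $\eta/\alpha$. Then $D>\eta$ at its endpoint, a contradiction. Hence $\xi_j\in[\theta_j,\theta_j+\eta/\alpha]$ for all $J$ indices. By successive conditioning, this has probability at most $(\eta/\alpha)^J$.

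Now let $\eta_n=2^{-n}S^HL^{-d-2}$. Under (4.1), a domain with supremum in $(\eta_n/2,\eta_n]$ contains a ball, relative to $R$, of radius $(\eta_n/4L)^{2/H}$. It thus contains a point of a fixed net of size at most $C(L/\eta_n)^{2d/H}$. A union bound over these nets gives a probability at most
$$
\sum_{n\ge0}C(L/\eta_n)^{2d/H}(2^{-n}/L)^J\le h^{-C}L^{-L},
$$
which is $O(h^p)$ for every $p$. ∎

**Step 1: a local decision rule.** Choose successively the ratios $S/\delta$ and $S'/S$, and then $\delta$, all powers of two, such that
$$
(S/\delta)^H\le L^{-2d-2},\qquad(S'/S)^H\le L^{-d-4},\qquad n^2(\rho/\delta)^H\le L^{-2d-2},\tag{4.6}
$$
where $n=(3\delta/S')^d$. This is possible with $\delta/h$ polylogarithmic, and it forces $S'\ge\rho$.

Divide $\mathbf C$ into cubes of side $\delta$, and regard their centers as the vertices of a nearest-neighbor lattice. For an edge $xy$, let $R$ be the union of the two corresponding cubes. The points of $R\cap S'\mathbb Z^d$ are called *markers*; there are at most $n$ of them. Let $\hat\nu$ be the number of components of $R\setminus\hat\Gamma$ that block and contain a marker. Set
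$$
J_{xy}=(-1)^{\hat\nu-1}.
$$

We give a sufficient condition for $J_{xy}=\chi(x)\chi(y)$. For a marker $u$, let $N^a_+(u)$ and $N^a_-(u)$ be its components, possibly empty, in $R\cap\{D>a\}$ and $R\cap\{D<a\}$. Consider the assertions "$N^a_\pm(u)$ blocks" and "$N^a_\pm(u)$ contains $u'$", where $u,u'$ are markers, possibly equal. Each assertion is monotone in $a$, so it has one critical level.

Let $\mathcal B_{xy}\subset\mathbb R$ consist of

- the levels within distance $t$ of one of these critical levels;
- the levels within distance $2LS^H$ of $D(x)$ or $D(y)$;
- the levels at which the conclusion of Lemma 7 fails for $D|_R$.

Adding a constant to $D|_R$ translates $\mathcal B_{xy}$ by that constant. By (4.6), we have the deterministic bound
$$
\lambda(\mathcal B_{xy})\le C(n^2t+LS^H)\le C\delta^HL^{-2d-1}.\tag{4.7}
$$

Assume (4.1), the conclusions of Theorem 2(i) and Lemma 8, and $0\notin\mathcal B_{xy}$. Taking $u'=u$ shows that $|D(u)|>t$ at every marker. If $D(u)>t$, the component of $u$ in $R\setminus\hat\Gamma$ lies between $N^t_+(u)$ and $N^{-t}_+(u)$, and so does the nodal domain of $u$. No critical level lies in $[-t,t]$. Hence the component and the domain contain the same markers, and one blocks if and only if the other does. Negative markers are treated symmetrically. Thus $\hat\nu$ is the number of blocking nodal domains that contain a marker.

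In fact, every blocking domain contains a marker. The domains of $x$ and $y$ contain $B(x,S)$ and $B(y,S)$. Any other domain avoids these balls. If its diameter is less than $S$, it lies in a cube of side $S$. The complement of that cube in $R$ is path-connected and meets both balls, so the domain does not block. Every blocking domain therefore has diameter at least $S$. By Lemma 8, (4.1) and (4.6), it contains a ball of radius $S'$ relative to $R$, and hence a marker.

Lemma 7 now gives $J_{xy}=\chi(x)\chi(y)$.

**Step 2: wrong decisions are sparse.** Let $K\in[L^2,2L^2)$ be a power of two, and group the vertices into cubic *blocks* of $K^d$ vertices. Split the edges into $d4^d$ classes, according to their direction and their position modulo $4\delta$.

In each class, apply the level decomposition at scale $2\delta$, discarding at most one edge. Given $\mathcal G$, the events $\{0\in\mathcal B_{xy}\}$ are independent. By (4.7), each has probability at most $CL^{-2d-1}$. Two adjacent blocks contain at most $CL^{2d}$ edges. The probability that at least $L$ of those in one class satisfy $0\in\mathcal B_{xy}$ is thus at most $(C/L)^L$. W.o.p., every union of two adjacent blocks therefore contains at most $CL$ edges with $J_{xy}\ne\chi(x)\chi(y)$.

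For vertices $u,u'$ in equal or adjacent blocks $B,B'$, let $M_{uu'}$ be the product of the $J_{xy}$ along the staircase path from $u$ to $u'$. For a uniform pair $(u,u')\in B\times B'$, this path uses a given edge with probability at most $K^{1-d}\le L^{-2}$. Hence w.o.p., for all such $B,B'$,
$$
M_{uu'}=\chi(u)\chi(u')\quad\text{for at least }19/20\text{ of the pairs in }B\times B'.\tag{4.8}
$$

**Step 3: synchronization.** Choose a block all of whose internal edges have $J_{xy}=1$, and give its vertices the provisional label $\tilde\chi=1$.

Such a block exists w.o.p. Indeed, apply the level decomposition at scale $c/L$ around $\lceil L\rceil$ points away from $o$. It gives $\mathbb P(\max_{\mathbf C}|D|\le h^{H/2})\le(CLh^{H/2})^L$. By (4.1), w.o.p. $|D|>t$ on the whole cube of some block. That cube avoids $\hat\Gamma$, so $\hat\nu=1$ for all its internal edges.

On the chosen block, $M_{uu'}\equiv1$. By (4.8), one sign $\iota$ is the true label of at least $19/20$ of its vertices.

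Now follow a spanning tree of the blocks. When passing from $B$ to $B'$, define $\tilde\chi(u')$ as the majority value of $\tilde\chi(u)M_{uu'}$ over $u\in B$. Suppose that $\tilde\chi=\iota\chi$ on at least $4/5$ of $B$. An error at $u'$ requires $M_{uu'}$ to be wrong for at least $3/10$ of the vertices $u$. By (4.8), this happens for at most $1/6$ of the vertices $u'$. By induction, $\tilde\chi=\iota\chi$ on at least $4/5$ of every block.

Define $\hat\chi$ on the cube of each block as the majority value of $\tilde\chi$ in that block. It equals $\iota\chi$ on every such cube that avoids $\Gamma$. Since the cubes have side $K\delta\le hL^A$, this proves the first assertion.

Finally, under (4.1), a point within distance $K\delta$ of $\Gamma$ satisfies $|D(x)|\le2L(K\delta)^H$. Since $\operatorname{Var}D(x)\ge c|x|^{2H}$,
$$
\mathbb E\,\mathcal R(\hat\chi)\le CL(K\delta)^H\int_{\mathbf C}|x|^{-H}dx+O(h)\le h^HL^A.\qquad∎
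$$

### 4.4 Proof of Theorem 4

**(i) The lower bounds.** Let $s=c_0N^{-1/d}$, with $c_0$ small. Consider the points of $\mathbf C$ at distance more than $s$ from the sites and from $\partial\mathbf C$, and at distance at least $1/4$ from $o$. They form a set of volume at least $1/2$. Fix such a point $x$.

Let $\psi\ge0$ be a fixed smooth function, rescaled so that its support lies in $B(x,s)$. Let $\psi_0$ be a smooth function at a fixed scale, equal to one on $B(x,s)$ and zero at $o$. Averaging the two covariance inequalities given by Lemma A.1 yields
$$
X_1=\tilde X_1+\alpha_0\xi_0\psi_0+\alpha\xi\psi,\qquad\alpha_0\asymp1,\quad\alpha\asymp s^H,
$$
where $\xi_0$ and $\xi$ are independent standard Gaussians, independent of $\tilde X_1$ and of the other storms.

Put $D'=D_1-\alpha\xi\psi$ and $D''=D'-\alpha_0\xi_0\psi_0$. Almost surely, only finitely many storms attain $\max_{j\ne1}X_j$ on $\mathbf C$. Together with Dudley's bound, this gives a constant $K_0$, independent of $x$ and $N$, such that with probability at least $1/2$,
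$$
|D''(x)|\le K_0\qquad\text{and}\qquad|D''-D''(x)|\le K_0s^H\text{ on }B(x,s).
$$
On that event, the variable $\xi_0$ puts $D'(x)$ in $(K_0s^H,2K_0s^H)$ with conditional probability at least $cs^H$. Hence
$$
E=\{0<D'<3K_0s^H\text{ on }B(x,s)\}\quad\text{satisfies}\quad\mathbb P(E)\ge cs^H.
$$
The variable $\xi$ is independent of the pair formed by $D'$ and the observations. The two events $\{\xi>0\}$ and $\{\alpha\xi<-3K_0s^H\}$ each have probability at least $c$.

For footprints, take $\psi(x)=0$ and $\psi=1$ on $\partial B(x,s/2)$. On $E$, the first event gives $F(x)\supset B(x,s)$, and the second gives $F(x)\subset B(x,s/2)$. The two volumes differ by a factor of at least four. Whatever $\hat F(x)$ is, the Jaccard distance is at least $1/2$ on one of the two events. Integrating in $x$ gives the bound.

For labels, take $\psi(x)=1$. On $E$, the two events give opposite values to $\chi(x)$, and they do not affect $\chi(y)$ for $y\notin B(x,s)$. For these $y$,
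$$\mathbb P\big(\hat\chi(x)\hat\chi(y)\ne\chi(x)\chi(y)\big)\ge cs^H.$$
The set of pairs $(x,y)$ at which this disagreement occurs has measure at most $2\mathcal R(\hat\chi)$. Integrating in $x$ and $y$ gives the bound.

**(ii) Non-identifiability.** Let $B_1,B_2$ be small disjoint closed balls around $x_1,x_2$. The covariance of $W$ is smooth near $B_1\times B_2$. Using cutoffs and a double Fourier series, write it on $B_1\times B_2$ as $\sum_na_n(x)b_n(y)$. Here $a_n$ and $b_n$ are real, are supported in fixed disjoint neighborhoods of $B_1$ and $B_2$, and have summable $C^d$ norms.

Let $V=\sum_n\eta_n(a_n-b_n)$, where the $\eta_n$ are standard Gaussians, independent of each other and of $W$. By (A.1), $V$ belongs almost surely to the Cameron–Martin space of $W$. Hence $W+V$ and $W$ have equivalent laws. The restrictions of $W+V$ to $B_1$ and $B_2$ are uncorrelated, and therefore independent. Thus the law of $(W|_{B_1},W|_{B_2})$ is equivalent to the product of its marginals.

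Condition on $(\zeta_i)$. By (A.1), smooth shifts on $\mathbf C$ preserve null sets. The triples
$$
\Xi=(X_1,X_2|_{B_1},X_2|_{B_2}),\qquad\Xi'=(X_1,X_2|_{B_1},X_3|_{B_2})
$$
therefore have equivalent laws, with full support.

Let $\mathcal O$ be the nonempty open set of triples $(f,g_1,g_2)$ of continuous functions such that $g_l(x_l)>f(x_l)$ and $g_l<f$ on $\partial B_l$, for $l=1,2$. For such a triple, let $\Pi(f,g_1,g_2)$ equal $f\vee g_l$ on $B_l$ and $f$ elsewhere.

Suppose that the indicator in the statement equals $\Psi(Z)$ almost surely. Choose a smooth $\phi\ge0$ on $\mathbf C$ whose zero set is $B_1\cup B_2$. For each $n$, replace $X_2$ by $X_2-n\phi$, and $X_j$ by $X_j-n$ for $3\le j\le n$. These shifts preserve null sets, so $\Psi$ is almost surely correct for all the shifted families.

On $\{\Xi\in\mathcal O\}$ and for large $n$, the shifted maximum equals $\Pi(\Xi)$, and storm 2 leads at both points. Hence $\Psi(\Pi(\Xi))=1$ almost surely on this event. In the same way, lowering $X_2$ outside $B_1$, $X_3$ outside $B_2$, and $X_4,\dots,X_n$ everywhere gives $\Psi(\Pi(\Xi'))=0$ almost surely on $\{\Xi'\in\mathcal O\}$. This contradicts the equivalence of the two laws. ∎

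## 5. Conclusion

One dense observation of a Brown–Resnick field determines the footprints of its storms. Up to logarithms, the rate is the one available to an observer of all the individual storms. For two fields, the topology of the interface also determines the maximizer. For Brown–Resnick fields, two separate islands may or may not come from one storm, and Theorem 4(ii) shows that this ambiguity cannot be removed.

The mechanism is the transition effect which produces the local-time bias in [5, 6]. Integration over the level shows that this effect is visible for a fraction at least $1/m$ of the relevant levels. Conditional independence of the levels then rules out long undetected portions of the interface.

The results are asymptotic, and the logarithmic exponents produced by the proofs are large. We have not determined whether a logarithmic loss is necessary, nor treated observations with measurement noise.

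# Supplementary material

## A. Technical lemmas

The first lemma is a form of local nondeterminism. Its Fourier proof goes back to Pitt [15].

**Lemma A.1 (Independent local components).** *Every $\phi\in C_c^d(\mathbb R^d)$ with $\phi(o)=0$ belongs to the Cameron–Martin space $\mathcal H$ of $W$, and*
$$
\|\phi\|_{\mathcal H}^2\le C\int|\hat\phi(\omega)|^2(1+|\omega|)^{d+2H}d\omega.\tag{A.1}
$$
*Let $s\le1$ and $M\ge1$. Let $\psi_1,\dots,\psi_n$ be smooth functions vanishing at $o$, with disjoint compact supports of volume at most $Ms^d$, and with $|\nabla^l\psi_j|\le Cs^{-l}$ for $0\le l\le d$. Then, on an enlarged probability space,*
$$
W=\tilde W+\alpha\sum_j\xi_j\psi_j,\qquad\alpha=cs^HM^{-1/2},
$$
*where $\tilde W$ is a continuous Gaussian field and the $\xi_j$ are independent standard Gaussians, independent of $\tilde W$.*

*Proof.* Let $\nu$ be a finitely supported signed measure. Adding a mass at $o$ changes neither $\int W\,d\nu$ nor $\int\phi\,d\nu$, so we may assume that $\nu$ has total mass zero. Then $\operatorname{Var}\int W\,d\nu=\int|\hat\nu|^2d\mu$. Fourier inversion, the Cauchy–Schwarz inequality and (V2) give
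$$
\Big|\int\phi\,d\nu\Big|^2\le C\operatorname{Var}\Big(\int W\,d\nu\Big)\int|\hat\phi|^2(1+|\omega|)^{d+2H}d\omega,
$$
which is (A.1).

For $\phi=\sum_ja_j\psi_j$, use $(1+|\omega|)^{d+2H}\le s^{-d-2H}(1+s|\omega|)^{2d}$ and Plancherel's theorem. Since the supports are disjoint, $\|\phi\|^2_{\mathcal H}\le CMs^{-2H}\sum_ja_j^2$. Taking $a_j=\int\psi_j\,d\nu$ yields
$$
\alpha^2\sum_j\Big(\int\psi_j\,d\nu\Big)^2\le\operatorname{Var}\int W\,d\nu .
$$
Thus $\operatorname{Cov}W-\alpha^2\sum_j\psi_j\otimes\psi_j$ is a covariance function. Let $\tilde W$ be the corresponding centered Gaussian field. It has a continuous version, because its increments have smaller variances than those of $W$. This gives the decomposition in law, and hence on an enlarged space. ∎

Decomposition (2.2) follows by using translates of $\psi(\cdot/s)$, where $\psi=1$ on $[-1/2,1/2]^d$ and $\psi$ is supported in $(-1,1)^d$.

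**Lemma A.2 (Truncation and modulus of continuity).** *In the Brown–Resnick model, $\sup_{\mathbf C}X_i\to-\infty$ almost surely. Moreover, w.o.p., $X_i\le X_1-1$ on $\mathbf C$ for all $i>k=\lceil1/h\rceil$. Removing these storms then changes neither $Z$, nor $\Gamma$, nor the sets $\{D_i>a\}$ with $|a|<1$. In both models, (4.1) holds w.o.p.*

*Proof.* The variable $e^{-\zeta_i}$ is a sum of $i$ independent standard exponentials, and $\sup_{\mathbf C}|X_i-\zeta_i|$ has Gaussian tails. Hence, w.o.p.,
$$
\zeta_1\ge-\tfrac14\log k,\qquad\zeta_i\le\log(2/i)\ \text{ for }i>k,\qquad\sup_{\mathbf C}|X_i-\zeta_i|\le\tfrac14\log(i\vee k)\ \text{ for all }i.
$$
On this event, $X_1\ge-\frac12\log k$, and $X_i\le\log2-\frac34\log i$ for $i>k$. This proves the first assertions.

Consider the Gaussian processes obtained by dividing $W(x)-W(y)$ by $(|x-y|\vee h)^H$ and by $|x-y|^{H/2}$. Both have bounded variances. By Dudley's bound on dyadic scales, their expected suprema are $O(\sqrt L)$. They therefore exceed $L/2$ in absolute value with probability $O(e^{-cL^2})$. The drift is Lipschitz, and a union bound over $i\le k$ gives (4.1). ∎

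The last lemma uses the hazard-rate argument familiar from anti-concentration bounds for Gaussian maxima [7]. Its constant does not depend on the number of storms.

**Lemma A.3 (Shifting the leading storm).** *Suppose that $X_i=\tilde X_i+\alpha\xi_i$ on a cube $Q$, as in (2.2), and let $x\in Q$. Let $\varphi\ge0$ be measurable on $C(Q)$, with $\int\varphi(f+a)\,da\le I$ for every $f$. Then*
$$
\sum_i\mathbb E\big[\varphi(D_i)\mathbf 1_{\{D_i(x)>0,\ |\xi_i|\le L\}}\bigm|\mathcal G\big]\le CLI/\alpha .
$$

*Proof.* Condition further on $(\xi_j)_{j\ne i}$. On $Q$, the lead $D_i$ is then a fixed function plus $\alpha\xi_i$, and $\{D_i(x)>0\}=\{\xi_i>\theta\}$ for some $\theta$. At a point $u>\theta$ with $|u|\le L$, the standard Gaussian density is at most $CL\,\mathbb P(\xi_i>u)\le CL\,\mathbb P(\xi_i>\theta)$. The $i$-th term is therefore at most $(CLI/\alpha)\,\mathbb P(D_i(x)>0\mid\mathcal G)$. These probabilities sum to at most one. ∎

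## B. Proof of Proposition 5

Choose the tuning parameters so that the condition on $q$, (3.1) and (4.6) hold for all admissible $H$. The proofs use only two properties of the flags: $Q$ is flagged if $|T_Q(Z)|\ge2\tau$, and is not flagged if $|T_Q(Z)|\le\tau/2$. It thus suffices to estimate all the $U_e(Z)$ with error $O(h^c)$, w.o.p., since this changes each $T_Q$ by $o(1)$. We use a median of classical increment estimators (see, e.g., [4]), and truncate the storms as in Section 4.

Put $Y(x)=G(x,Z(x))$ and $\vartheta(x)=\partial_zG(x,Z(x))$. The field $Z$ satisfies (4.1). By Taylor's formula, if $|x-y|\le s$ and $h\le s\le h^{1/4}$,
$$
Y(y)-Y(x)=\vartheta(x)\{Z(y)-Z(x)\}+O(s^Hh^c),\qquad\vartheta(y)=\vartheta(x)+O(h^c).\tag{B.1}
$$

For each tile $e$, choose $2\lceil L\rceil+1$ cubes of side $h^{1/2}$ in $B(x_e,h^{1/4})$, at mutual distance at least $ch^{1/4}/L$. Under (4.1), if such a cube meets $\Gamma$, the largest lead at its center is at most $2Lh^{H/2}$.

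Apply the level decomposition at scale $c'h^{1/4}/L$, discarding at most one cube. By Lemma A.3, the event that the lead is this small while all levels of the cube satisfy $|\xi_i|\le L$ has conditional probability at most $h^{H/5}$. These events are conditionally independent. Hence, w.o.p., a strict majority of the cubes avoid $\Gamma$.

In each cube, take a central segment carrying order $h^{-1/4}$ points with spacing $s=h^{3/4}$, and replace each point by a nearest site. Let $V_1$ and $V_2$ be the mean squared increments of $Y$ at lags one and two.

For a single $W_i$ at the exact points, the correlation bound of Section 4.1 shows that these means have relative variance $O(h^c)$. By (2.1), their relative errors are $O(h^c)$ w.o.p., simultaneously for all $i\le k$ and all cubes. The drift and the passage to nearest sites change each increment by $O(s+Lh^H)=O(s^Hh^c)$. By (B.1), on every cube avoiding $\Gamma$,
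$$
V_l=\vartheta(x_e)^2\sigma^2(ls)^{2H}\{1+O(h^c)\},\qquad l=1,2.
$$
The medians $\bar V_1,\bar V_2$ over the cubes satisfy the same estimates. Set
$$
\hat H=\tfrac12\log_2(\bar V_2/\bar V_1),\qquad\hat\sigma_e^2=\bar V_1\big(\|y_e-x_e\|/s\big)^{2\hat H}.
$$
After decreasing $c$, we have $\hat H=H+O(h^c)$ and $\hat\sigma_e=\vartheta(x_e)\sigma_e\{1+O(h^c)\}$. By (B.1),
$$
\frac{Y(y_e)-Y(x_e)}{\hat\sigma_e}=U_e(Z)+O(h^c),
$$
as required.

For general $G$, modify it outside $\mathbf C\times[-M,M]$ so that the stronger assumptions hold. The data are unchanged on $\{\sup_{\mathbf C}|Z|\le M\}$. Let $h\to0$ and then $M\to\infty$. ∎

## C. Proof of Corollary 6

**(i)** Fix $x\in R$, and let $i$ be the leading index at $x$. Assume the conclusion of Theorem 2(i), and suppose that $D_i(x)>t$. If $\min_RD_i>t$, then $R$ avoids both $\Gamma$ and $\hat\Gamma$. If $\min_RD_i<-t$, it meets both. Apply Lemma A.3 at scale one, with
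$$\varphi(f)=\mathbf 1_{\{|f(x)|\le t\}}+\mathbf 1_{\{|\min_Rf|\le t\}}.$$
The remaining cases have probability at most $CLt+O(h)$.

**(ii)** The event $\{R\cap\Gamma=\varnothing\}$ has positive probability, because adding a constant to $X_1$ on $\mathbf C$ preserves null sets. By (i), we may condition on this event instead. On it, $Z|_R$ is one of the $X_i|_R$. The drifts are smooth, so the conditional law of the increments of $Z$ on $R$ has a density $p$ with respect to the law of the increments of $W$.

Generate the latter by independent standard Gaussians $(\eta_j)$, and write
$$\Theta_h(W)=\sum_{j,l}a_{jl}(\eta_j\eta_l-\mathbf 1_{\{j=l\}}),$$
with $a=a(h)$ symmetric. All moments of $\Theta_h(W)$ are bounded in $h$, so its fourth cumulant $48\operatorname{tr}a^4$ tends to zero. Hence the operator norm of $a$ tends to zero.

For fixed $n$, deleting the first $n$ rows and columns of $a$ therefore changes $\Theta_h(W)$ by $o(1)$ in $L^2$. Thus $\Theta_h(W)$ is asymptotically independent of $(\eta_1,\dots,\eta_n)$. Approximating $p$ in $L^1$ by functions of finitely many $\eta_j$ proves the claim.

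**(iii)** Define
$$
I_\delta(x)=\frac{\mathbf 1_{\{B(x,\delta)\cap\Gamma\ne\varnothing\}}}{\kappa\delta^H},\qquad I^*_u(x)=\frac{\mathbf 1_{\{\max_iD_i(x)\le u\}}}{2u}.
$$
By (i), replacing $\Gamma$ by $\hat\Gamma$ changes $\int_{\mathbf C}I_\delta$ by $O(h^{H/2}L^A)$ in $L^1$. It remains to show that $\int I_\delta$ and $\int I_u^*$ have a common limit in probability. By Lemma A.2, we may condition on $(\zeta_i)$ and retain a fixed finite number of storms.

For distinct interior points $x,x'$, use the level decomposition at scale $c|x-x'|$ around them. Let $\pi_{ij}(x)$ be the conditional density at zero, given $\mathcal G$, of $X_i(x)-X_j(x)$ restricted to the event $\{X_j(x)>X_l(x)\text{ for }l\ne i,j\}$. It is a bounded continuous function of $(\tilde X_l(x))_l$.

Let $R_{ij}(x)$ be the range of $X_i-X_j$ on $B(x,\delta)$, and let $\Omega_\delta(x)$ be the largest oscillation of a storm there. Both are $\mathcal G$-measurable for small $\delta$. The difference $X_i-X_j$ vanishes somewhere in the ball exactly when its value at $x$ belongs to a $\mathcal G$-measurable interval of length $R_{ij}(x)$ containing zero. The conditional probability that three storms are within $C\Omega_\delta(x)$ of one another at $x$ is $O(\Omega_\delta(x)^2/\alpha^2)$. Hence
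$$
\mathbb E[I_\delta(x)\mid\mathcal G]=\sum_{i<j}\frac{R_{ij}(x)}{\kappa\delta^H}\pi_{ij}(x)+O\Big(\frac{\Omega_\delta(x)^2}{\alpha^2\delta^H}\Big),
$$
and similarly
$$
\mathbb E[I^*_u(x)\mid\mathcal G]=\sum_{i<j}\pi_{ij}(x)+O(u/\alpha^2).
$$

By self-similarity, the rescaled increments around $x$ and around $x'$ have fixed laws, and $\mathbb ER_{ij}(x)=\kappa\delta^H$. Their covariances with each other, and with the values $\tilde X_l(x)$ and $\tilde X_l(x')$, tend to zero. These three Gaussian families are thus asymptotically independent.

Let each of $I,I'$ be of the form $I_\delta$ or $I_u^*$. By conditional independence, as the parameters tend to zero,
$$
\mathbb E[I(x)I'(x')]\longrightarrow\mathbb E\Big[\sum_{i<j}\pi_{ij}(x)\sum_{i<j}\pi_{ij}(x')\Big].
$$
The same decomposition bounds the left side by the integrable function $C|x-x'|^{-2H}$, except when a factor is $I_\delta$ and $|x-x'|\le C\delta$. Since $I_\delta\le C\delta^{-H}$ and all these variables have bounded means, the exceptional pairs contribute $O(\delta^{d-H})$.

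By dominated convergence, all the mixed second moments of $\int I_\delta$ and $\int I^*_u$ have the same limit. Hence $\int I_u^*$ is Cauchy in $L^2$, and $\int I_\delta$ converges to the same variable.

Finally, when $G(x,z)=z$, Section B gives estimators $\hat H$ and $\hat\sigma^2=\bar V_1s^{-2\hat H}$ with errors $O(h^c)$. The constant $\kappa$ is continuous in $(\sigma,H)$, since the fields converge weakly and their suprema are uniformly integrable. The estimated normalization is therefore $\kappa\delta^H(1+o_{\mathbb P}(1))$. ∎
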